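\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\La{\Lambda}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\op{o_{\mathrm{p}}}
\newcommand\Op{O_{\mathrm{p}}}
\newcommand\cC{\mathcal{C}}
\newcommand\dmax{d_{\mathrm{max}}}
\newcommand\vd{{\bf d}}
\newcommand\Gd{G_{\vd}^{\mathrm{m}}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ind[1]{{\bf 1}_{\{#1\}}}
\newcommand\bb[1]{\bigl(#1\bigr)}

\begin{document}
\title{The weakly supercritical configuration model\\ via independent clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the configuration model with $n$ vertices, bounded degrees and
branching factor $1+\eps$, where $\eps\to0$ and $\eps^3n\to\infty$.
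Riordan proved that the order and nullity of its largest component are
asymptotically jointly normal, and that the second largest component has order
$\Op(\eps^{-2}\log(\eps^3n))$. We give a short, self-contained proof of this
theorem. The graph is explored using an independent exponential clock for each
vertex, and one further Poisson process to close the cycles. The fluctuations
then reduce to a sum of bounded independent random vectors and an independent
Poisson variable. The remaining components are handled by a single application
of optional stopping.
\end{abstract}

\section{Introduction and results}\label{sec_intro}

In 2011, Riordan~\cite{Riordan} found the joint limiting distribution of the
order and nullity of the giant component in the configuration model just above
the scaling window. His proof extends the random walk argument of Bollob\'as and
Riordan~\cite{BR} for $G(n,p)$, a model in which the corresponding result is due
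to Pittel and Wormald~\cite{PW}. The graph is explored in discrete time, and the
law of each step depends on the past. One therefore has to track the unreached
vertices of each degree, estimate the conditional variances and covariances of
two martingales, and apply a martingale central limit theorem. The bound on the
second component is deduced from a sharp subcritical result, which rests on a
local limit theorem, exponential tilting and Spitzer's lemma.

In this paper we shall prove the same theorem by building the exploration from
independent variables. Each vertex is reached when its own clock rings, and the
edges closing cycles come from a separate Poisson process. Up to negligible
errors, the order and nullity are then explicit sums of independent terms; see
\eqref{order} and \eqref{null}. The tools needed are Doob's inequality,
Lindeberg's central limit theorem and optional stopping. We do not reprove the
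results of~\cite{Riordan} on the critical and subcritical ranges.

Let us first describe the earlier work, and what we take from it. Molloy and
Reed~\cite{MR1,MR2} located the phase transition and found the size of the giant
component to first order. Janson and Luczak~\cite{JL} gave a simpler proof, valid
down to the scaling window, by putting exponential clocks on the half-edges. The
clocks, and our idealized trajectory $a(t)$, come from their paper. Their method
was taken further by van der Hofstad, Janson and Luczak~\cite{HJL}, who remark
that a central limit theorem does not follow easily from it. The central limit
theorems of Barbour and R\"ollin~\cite{BaRo} and Janson~\cite{Janson} concern the
strictly supercritical case.

We modify the process of~\cite{JL} in two ways. Firstly, after finishing a
component we wait for the next clock to ring, rather than starting again at once.
This is how Limic's breadth-first walks~\cite{Limic} behave; they were used to
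prove central limit theorems for the giant component of $G(n,p)$ by Corujo,
Lemaire and Limic~\cite{CLL}, and for rank-one random graphs by
Clancy~\cite{Clancy}. Secondly, we generate the cycles by a random time change
(as in \cite[Ch.~6]{EK}) of an independent Poisson process. Counting cycles by
Poisson marks under a walk goes back to Aldous~\cite{Aldous}; see also Corujo and
Limic~\cite{CL}. Another Poissonization of the exploration appears
in~\cite{BBDW}. The plan of linearizing the walk where it returns to zero, and
reading the nullity from the area under it, is that of~\cite{BR,Riordan}.

\medskip
Let $\vd=\vd_n=(d_1,\ldots,d_n)$ be a sequence of non-negative integers with even
sum. Give vertex $i$ a set of $d_i$ \emph{stubs}, pair all the stubs uniformly at
random, and regard each pair as an edge. The result is the \emph{configuration
multigraph} $\Gd$ of Bollob\'as~\cite{BB}. We write $L_j$ for the number of
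vertices in its $j$th largest component, and $N_1$ for the \emph{nullity} of the
largest, i.e., its number of edges minus its number of vertices plus one. Our
assumptions are that, for constants $\dmax\ge2$ and $c_0>0$ and all large $n$,
\begin{equation}\label{assump}
 \max_i d_i\le\dmax \text{\ \ \ and\ \ \ } |\{i:d_i\notin\{0,2\}\}|\ge c_0n.
\end{equation}

Let $f(y)=n^{-1}\sum_i y^{d_i}$, let $\mu_r=f^{(r)}(1)$ be the $r$th factorial
moment of $\vd$, and set $\eps=\mu_2/\mu_1-1$. When $\eps>0$, let $z$ be the
smallest solution in $[0,1]$ of $f'(z)=\mu_1z$, and define
\[
 \rho=1-f(z) \text{\ \ \ and\ \ \ } \rho^*=f(z)-1+\mu_1(1-z^2)/2 .
\]
All these quantities depend on $n$. An event holds \emph{whp} if its probability
tends to $1$. We write $Z_n=\Op(g_n)$ if $Z_n/g_n$ is bounded in probability, and
$Z_n=\op(g_n)$ if it tends to $0$ in probability. Such a bound holds
\emph{uniformly} in $t$ if the same is true of the supremum over $t$ of the
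absolute value of the ratio.

\begin{theorem}[Riordan {\cite[Theorem 1.1]{Riordan}}]\label{th1}
Suppose that \eqref{assump} holds, that $\eps\to0$, and that $\eps^3n\to\infty$.
Then $L_1-\rho n$ and $N_1-\rho^*n$ are asymptotically jointly normal with mean
$0$, with variances
\[
 2\mu_1\eps^{-1}n \text{\ \ \ and\ \ \ } 5\rho^*n\sim\frac{10\mu_1^3}{3\mu_3^2}\eps^3n
\]
respectively, and with covariance $2\mu_1^2\eps n/\mu_3$. Moreover,
$L_2=\Op\bb{\eps^{-2}\log(\eps^3n)}$.
\end{theorem}

As in~\cite{Riordan}, the variances and covariance are those of the approximating
normal law. Thus, after each variable is divided by the square root of its stated
variance, the pair converges in distribution to a centred Gaussian vector with
unit variances and correlation $\sqrt{3/5}$.

For the bound on $L_2$, the following estimate will suffice.

\begin{lemma}\label{sub}
Let $\vd$ be any degree sequence with at most $n$ terms, each at most $\dmax$,
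such that $\sum_i d_i(d_i-2)\le-\gamma n-1$ for some $\gamma>0$. Set
$\delta=\gamma^2/(4\dmax^4)$. Then for every integer $k\ge1$,
\[
 \Pr\bb{L_1(\Gd)>k}\le\frac{\gamma n}{k(e^{\delta k}-1)} .
\]
\end{lemma}

Sharper asymptotic bounds are proved in~\cite{Riordan} and by Coulson and
Perarnau~\cite{CP}, in both cases using local limit theorems. Our proof is in the
spirit of the martingale arguments of Nachmias and Peres~\cite{NP}.

We construct the exploration in Section~\ref{sec_explore}, and collect the
estimates on its independent ingredients in Section~\ref{sec_traj}.
Theorem~\ref{th1} is proved in Section~\ref{sec_above}, and Lemma~\ref{sub} in
Section~\ref{sec_below}.

\section{The exploration process}\label{sec_explore}

Let $\xi_1,\ldots,\xi_n$ be independent, with $\xi_i$ exponential of rate $d_i$
(and $\xi_i=\infty$ if $d_i=0$). Let $(\Pi(u))_{u\ge0}$ be a Poisson process of
rate $1$, independent of the $\xi_i$. We build the pairing in continuous time,
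with all processes right-continuous.

Vertex $i$ is \emph{reached} at time $\xi_i$. An unpaired stub of a reached
vertex is \emph{active}, and $A(t)$ denotes the number of active stubs at time
$t$. When $A(t)>0$, the first active stub in some fixed order is said to be
\emph{waiting}. Set
\[
 I(t)=\int_0^t\max\{A(s)-1,0\}\dd s \text{\ \ \ and\ \ \ } B(t)=\Pi(I(t)).
\]
There are two kinds of event.
\begin{enumerate}
\item[(i)] A vertex $i$ is reached. If a stub was waiting, it is paired with a
uniformly random stub of $i$. Otherwise no pair is formed, and $i$ \emph{starts a
new component}.
\item[(ii)] $B$ jumps, which requires $A\ge2$. The waiting stub is paired with a
uniformly random other active stub, forming a \emph{back-edge}.
\end{enumerate}
Between events $A$ is constant and $I$ is linear, so these rules define the
process one event at a time.

Given the history up to any event, the times left on the clocks of the unreached
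vertices, and the distance from $I(t)$ to the next point of $\Pi$, are
independent exponential variables, by lack of memory. So while a stub is waiting,
each unreached vertex $i$ is reached at rate $d_i$, and (ii) occurs at rate
$A-1$. In other words, \emph{each other unpaired stub becomes the partner of the
waiting stub at rate $1$}. Every partner is thus chosen uniformly, and the
process generates $\Gd$. Likewise, given the history up to a stopping time at
which $A=0$, the graph on the unreached vertices is the configuration multigraph
with their degrees.

A component is finished when $A$ returns to $0$. Its edges of type (i) form a
spanning tree, so its nullity is its number of back-edges.

Let $C(t)$ be the number of components started by time $t$, and put
\[
 V(t)=\sum_i\ind{\xi_i\le t} \text{\ \ \ and\ \ \ } X(t)=\sum_i(d_i-2)\ind{\xi_i\le t}.
\]
Note that $V$ and $X$ are sums of independent terms, and do not involve $\Pi$.
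Reaching vertex $i$ changes $A$ by $d_i-2$, or by $d_i$ if $i$ starts a new
component, while a back-edge changes $A$ by $-2$. Hence
\begin{equation}\label{AX}
 A(t)=X(t)+2C(t)-2B(t).
\end{equation}
Writing $X^*(t)=\sup_{s\le t}|X(s)|$, we also have
\begin{equation}\label{crude}
 2C(t)\le 2+X^*(t)+2B(t) \text{\ \ \ and\ \ \ } A(t)\le 2+2X^*(t).
\end{equation}
Indeed, suppose that $C(t)>0$, and let $s\le t$ be the last time at which a
component was started. Then $A(s-)=0$, so \eqref{AX} gives
$2(C(t)-1)=2B(s-)-X(s-)$. This proves the first inequality, and the second
follows from the first and \eqref{AX}.

\section{The trajectory and its fluctuations}\label{sec_traj}

In this section and the next we assume the hypotheses of Theorem~\ref{th1}, and
that $n$ is large. Set
\[
 \La=\eps^3n \text{\ \ \ and\ \ \ } \sigma=\sqrt{\eps n},
\]
so that $\eps\sigma=\sqrt\La\to\infty$ and $\eps^2n=\sigma\sqrt\La$. From the
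definitions,
\begin{equation}\label{moments}
 \sum_i d_i(d_i-2)=\mu_1\eps n \text{\ \ \ and\ \ \ }
 \sum_i d_i(d_i-2)^2=(\mu_3-\mu_1\eps)n .
\end{equation}
By \eqref{assump}, both $\sum_i d_i$ and the second sum above are at least
$c_0n$. Hence $\mu_1$ and $\mu_3$ are $\Theta(1)$.

Let $v(t)=\E V(t)=n(1-f(e^{-t}))$, let $x(t)=\E X(t)$, and let $W(t)=X(t)-x(t)$.
The idealized versions of $A$ and $B$ are
\begin{align*}
 a(t)&=\sum_i d_i(e^{-2t}-e^{-d_it})=ne^{-t}\bb{\mu_1e^{-t}-f'(e^{-t})},\\
 b(t)&=\int_0^t a(s)\dd s=n\bb{f(e^{-t})-1+\mu_1(1-e^{-2t})/2}.
\end{align*}
Since
\begin{equation}\label{xprime}
 x'(t)=\sum_i d_i(d_i-2)e^{-d_it}=a'(t)+2a(t),
\end{equation}
we have $x=a+2b$, and \eqref{AX} becomes
\begin{equation}\label{key}
 A=a+W+2C-2(B-b).
\end{equation}

\begin{lemma}\label{traj}
Let $\tau=-\log z$. Then $\tau\sim2\mu_1\eps/\mu_3$, $a(\tau)=0$,
\[
 v(\tau)=\rho n\sim\mu_1\tau n \text{\ \ \ and\ \ \ } b(\tau)=\rho^*n\sim\mu_3\tau^3n/12 .
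\]
Uniformly in $0\le t\le2\tau$ we have $v'(t)\sim\mu_1n$,
\begin{equation}\label{aform}
 a'(t)=\mu_3n\bb{\tau/2-t+O(\eps^2)} \text{\ \ and\ \ }
 a(t)=\tfrac12\mu_3nt\bb{\tau-t+O(\eps^2)}.
\end{equation}
\end{lemma}
\begin{proof}
We have $a(0)=0$, $a'(0)=\mu_1\eps n$, $a''(0)=-(\mu_3+3\mu_1\eps)n$, and
$a'''=O(n)$ on $[0,\infty)$. So for $t=O(\eps)$, Taylor's theorem gives
\[
 a'(t)=n\bb{\mu_1\eps-\mu_3t+O(\eps^2)} \text{\ \ and\ \ }
 a(t)=nt\bb{\mu_1\eps-\mu_3t/2+O(\eps^2)}.
\]
Thus $a$ has a zero at $2\mu_1\eps/\mu_3+O(\eps^2)$. As $\mu_3>0$, the function
$f'$ is strictly convex on $[0,1]$, so $f'(y)=\mu_1y$ has at most one solution
there other than $y=1$. The zero just found is therefore $\tau$, and
\eqref{aform} follows. The other assertions follow from the formulae for $v$ and
$b$, and by integrating \eqref{aform}.
\end{proof}

We need just one kind of deviation bound. Let $n_d$ be the number of vertices of
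degree $d$, let $V_d(t)$ be the number of these reached by time $t$, and let
$W_d(t)=V_d(t)-n_d(1-e^{-dt})$. Thus
\[
 V-v=\sum_{d\le\dmax}W_d \text{\ \ \ and\ \ \ } W=\sum_{d\le\dmax}(d-2)W_d .
\]
Also, let $R(u)=\Pi(u)-u$.

\begin{lemma}\label{dev}
For $d\le\dmax$ and $s,h\ge0$ with $s+h\le1$,
\begin{equation}\label{Wdev}
 \E\sup_{s\le t\le s+h}|W_d(t)-W_d(s)|=O(\sqrt{nh}),
\end{equation}
and the same bound holds for $W$. For all $s,h\ge0$,
\begin{equation}\label{Rdev}
 \E\sup_{s\le u\le s+h}|R(u)-R(s)|\le2\sqrt h .
\end{equation}
\end{lemma}
\begin{proof}
Doob's inequality states that a right-continuous martingale $M$ satisfies
\[
 \E\sup_{s\le t\le s+h}(M(t)-M(s))^2\le4\bb{\E M(s+h)^2-\E M(s)^2}.
\]
Taking $M=R$ gives \eqref{Rdev}. Next take
$M(t)=e^{dt}W_d(t)=n_d-e^{dt}(n_d-V_d(t))$. This is a martingale, by lack of
memory, and $\E M(t)^2=n_d(e^{dt}-1)$ since $V_d(t)$ is binomial. For
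$s\le t\le s+h$ we have
\[
 |W_d(t)-W_d(s)|\le|M(t)-M(s)|+dh|M(s)|,
\]
and \eqref{Wdev} follows.
\end{proof}

In particular, $W$, $V-v$ and all the $W_d$ are $\Op(\sigma)$ uniformly on
$[0,2\tau]$. We shall use this fact without further comment.

\section{The supercritical case}\label{sec_above}

Set
\[
 t_0=\frac{\log\La}{\eps^2n}=\eps\,\frac{\log\La}{\La}=o(\eps),
\]
and let $T$ be the first time $t\ge t_0$ at which $A(t)=0$. No component is
started during $(t_0,T]$, so $C(T)=C(t_0)$. We first locate $T$ roughly, and then
show that up to time $T$ the last two terms of \eqref{key} are negligible.

\begin{lemma}\label{rough}
Both $I(t)$ and $B(t)$ are $\Op(\eps^2nt)$, uniformly in $0<t\le2\tau$.
Furthermore, $C(T)=\op(\sigma)$ and $T=\tau+\op(\eps)$.
\end{lemma}
\begin{proof}
On $[0,2\tau]$, Lemma~\ref{traj} gives $a(t)=O(\eps nt)$ and $b(t)=O(\eps^2nt)$,
so $x(t)=O(\eps nt)$. By Lemma~\ref{dev} it follows that
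$X^*(t)=\Op(\eps nt+\sqrt{nt})$ for any deterministic $t\le2\tau$. In particular,
\[
 X^*(2\tau)=\Op(\eps^2n) \text{\ \ \ and\ \ \ } X^*(t_0)=\Op(\eps^{-1}\log\La).
\]
By \eqref{crude}, $A=\Op(\eps^2n)$ uniformly on $[0,2\tau]$, which gives the bound
on $I$. The bound on $B=\Pi(I)$ follows, because $\sup_{u>0}\Pi(u)/u$ is almost
surely finite (by the strong law of large numbers) and its distribution does not
depend on $n$. Using \eqref{crude} again,
\[
 C(T)=C(t_0)=\Op(\eps^{-1}\log\La)=\op(\sigma).
\]

Next, cover $[t_0,2\tau]$ by intervals $[2^jt_0,2^{j+1}t_0]$. Applying
Lemma~\ref{dev} with $s=0$ and $h=2^{j+1}t_0$, we find that
\[
 \E\sup_{t_0\le t\le2\tau}\frac{|W(t)|}{t}
 =O\Bigl(\sum_{j\ge0}\sqrt{\frac{n}{2^jt_0}}\Bigr)
 =O\Bigl(\frac{\eps n}{\sqrt{\log\La}}\Bigr)=o(\eps n).
\]
Hence, by \eqref{key}, \eqref{aform} and the bounds on $B$ and $b$, uniformly in
$t_0\le t\le2\tau$,
\[
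 A(t)-2C(t)=\tfrac12\mu_3nt\bb{\tau-t+\op(\eps)}.
\]
Fix $0<\eta<1$. Whp the right-hand side is positive throughout
$[t_0,(1-\eta)\tau]$, and then $T>(1-\eta)\tau$. At $t=(1+\eta)\tau$ it is whp
negative and of order $\eps^2n=\sigma\sqrt\La$. Since $A\ge0$ and
$C(T)=\op(\sigma)$, this forces $C(t)>C(T)$ whp, and so $T<(1+\eta)\tau$.
\end{proof}

From now on we work on the event $t_0<T\le2\tau$, which holds whp.

\begin{lemma}\label{fine}
Uniformly in $0\le t\le T$ we have $A(t)=a(t)+W(t)+\op(\sigma)$.
\end{lemma}
\begin{proof}
Let $D=\sup_{t\le T}|B(t)-b(t)|$. By \eqref{key} and Lemma~\ref{rough}, it
suffices to show that $D=\op(\sigma)$. From the definitions of $B$ and $b$,
\[
 |B(t)-b(t)|\le|R(I(t))|+\int_0^t\bb{|A(s)-a(s)|+1}\dd s .
\]
Since $I(2\tau)=\Op(\La)$, by \eqref{Rdev} the first term is $\Op(\sqrt\La)$,
uniformly in $t\le T$. By \eqref{key}, the integrand is at most $\Op(\sigma)+2D$,
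uniformly in $s\le T$. Hence
\[
 D\le\Op(\sqrt\La)+2\tau\bb{\Op(\sigma)+2D}=\Op(\eps\sigma)+4\tau D .
\]
As $\tau\to0$, this gives $D=\Op(\eps\sigma)=\op(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\cC$ be the component finished at time $T$, and write $|\cC|$ and $N(\cC)$
for its order and nullity. It contains all vertices reached, and all back-edges
formed, during $(t_0,T]$. Now $\E V(t_0)=O(nt_0)$, so
\begin{equation}\label{early}
 V(t_0)=\Op(\eps^{-2}\log\La)=\op(\sigma/\eps),
\end{equation}
while $B(t_0)=\Op(\log\La)$ by Lemma~\ref{rough}. Thus
\[
 |\cC|=V(T)+\op(\sigma/\eps) \text{\ \ \ and\ \ \ } N(\cC)=B(T)+\op(\sqrt\La).
\]

We start with the order. By Lemma~\ref{rough}, whp $T$ lies in a deterministic
interval of length $o(\eps)$ around $\tau$. On this interval, $W$ varies by
$\op(\sigma)$ by Lemma~\ref{dev}, and $a'\sim-\mu_1\eps n$ by \eqref{aform}.
Since $A(T)=a(\tau)=0$, Lemma~\ref{fine} at $t=T$ gives
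\[
 0=-(1+\op(1))\mu_1\eps n(T-\tau)+W(\tau)+\op(\sigma).
\]
As $W(\tau)=\Op(\sigma)$, it follows that
\begin{equation}\label{T}
 \mu_1n(T-\tau)=W(\tau)/\eps+\op(\sigma/\eps).
\end{equation}
Now $V(T)=v(T)+\Op(\sigma)$, where $v(\tau)=\rho n$ and $v'\sim\mu_1n$. Hence
\begin{equation}\label{order}
 |\cC|=\rho n+\frac{W(\tau)}{\eps}+\op\bb{\sqrt{n/\eps}}.
\end{equation}

Turning to the nullity, integrate the estimate in Lemma~\ref{fine} to obtain
\[
 I(T)=\int_0^T\bb{a(t)+W(t)}\dd t+\op(\eps\sigma).
\]
Between $\tau$ and $T$ the integrand is $\Op(\sigma)$, by \eqref{aform} and
\eqref{T}. Since $T-\tau=\op(\eps)$, we may replace the upper limit by $\tau$, so
\[
 I(T)=\rho^*n+\int_0^\tau W(t)\dd t+\op(\sqrt\La).
\]
In particular, whp $I(T)$ lies in a deterministic interval of length $o(\La)$
around $\rho^*n$, and \eqref{Rdev} gives $R(I(T))=R(\rho^*n)+\op(\sqrt\La)$. As
$B=I+R(I)$, we conclude that
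\begin{equation}\label{null}
 N(\cC)=\rho^*n+\int_0^\tau W(t)\dd t+R(\rho^*n)+\op(\sqrt\La).
\end{equation}

The limiting distribution can be read off from \eqref{order} and \eqref{null}. We
have
\[
 \Bigl(W(\tau),\ \frac1\tau\int_0^\tau W(t)\dd t\Bigr)=\sum_i(Y_i-\E Y_i),
 \text{\ \ where\ \ } Y_i=(d_i-2)\ind{\xi_i\le\tau}\Bigl(1,\ 1-\frac{\xi_i}{\tau}\Bigr).
\]
The vectors $Y_i$ are independent and bounded, $\E Y_i=O(\eps)$, and $\xi_i$ has
density $d_i(1+O(\eps))$ on $[0,\tau]$. So by \eqref{moments} the sum has
covariance matrix
\[
 \mu_3\tau n\left(\begin{pmatrix}1&1/2\\1/2&1/3\end{pmatrix}+o(1)\right).
\]
Since $\tau n\to\infty$, it is asymptotically normal by Lindeberg's theorem. The
centred Poisson variable $R(\rho^*n)$ is independent of the $Y_i$, and is
asymptotically normal with variance $\rho^*n=\Theta(\La)$. Hence $|\cC|-\rho n$
and $N(\cC)-\rho^*n$ are asymptotically jointly normal with mean $0$. By
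Lemma~\ref{traj}, their two variances and their covariance are
\[
 \frac{\mu_3\tau n}{\eps^2}\sim\frac{2\mu_1n}{\eps},\qquad
 \frac{\mu_3\tau^3n}{3}+\rho^*n\sim5\rho^*n\sim\frac{10\mu_1^3}{3\mu_3^2}\eps^3n,\qquad
 \frac{\mu_3\tau^2n}{2\eps}\sim\frac{2\mu_1^2}{\mu_3}\eps n .
\]

Finally, we show that the other components all have order at most
$\Op(\eps^{-2}\log\La)$. Since this is $\op(\eps n)$, it will follow that whp
$\cC$ is the largest. The components finished before $\cC$ are covered by
\eqref{early}. Given the history up to time $T$, the rest of the graph is the
configuration multigraph on the unreached vertices. By \eqref{xprime} and
\eqref{aform}, their degrees satisfy
\[
 \sum_{i:\,\xi_i>T}d_i(d_i-2)=x'(T)-\sum_d d(d-2)W_d(T)=-(1+\op(1))\mu_1\eps n,
\]
where we used $a(T)=O(\eps^2n)$ and $\sigma=o(\eps n)$. So whp Lemma~\ref{sub}
applies to this multigraph with $\gamma=\mu_1\eps/2$, and hence with
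$\delta=\Theta(\eps^2)$. Taking $k=\lceil\delta^{-1}\log\La\rceil$, the
conditional probability that it has a component of order more than $k$ is at most
\[
 \frac{\gamma\delta n}{(\La-1)\log\La}=O\Bigl(\frac1{\log\La}\Bigr)=o(1).\qedhere
\]
\end{proof}

\begin{remark}
Formula \eqref{null} accounts for the factor $5$ in Theorem~\ref{th1}. The area
under the walk contributes $4\rho^*n$ to the variance of the nullity, and the
Poisson process contributes $\rho^*n$.
\end{remark}

\section{The subcritical bound}\label{sec_below}

It remains to prove Lemma~\ref{sub}, which is independent of the preceding
sections.

\begin{proof}[Proof of Lemma~\ref{sub}]
Note that $\gamma\le1$, since $d(d-2)\ge-1$. Fix a vertex and explore its
component in discrete time, at each step revealing the partner of one active
stub. Let $A_j$ be the number of active stubs after $j$ steps, and let
$J=\min\{j:A_j=0\}$. Then $J$ is the number of edges in the component.

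Suppose that $j<J$, and let $S$ be the set of vertices reached so far. These
vertices span a connected graph and have an unpaired stub, so
$\sum_{i\in S}d_i\ge2|S|-1$. Since $d(d-2)\ge d-2$ for every integer $d$, we have
$\sum_{i\in S}d_i(d_i-2)\ge-1$, and hence
\[
 \sum_{i\notin S}d_i(d_i-2)\le-\gamma n .
\]
The next partner is uniform on a set of at most $\dmax n$ stubs. The increment
$\zeta=A_{j+1}-A_j$ equals $d_i-2$ if the partner belongs to a vertex
$i\notin S$, and $-2$ otherwise. So $|\zeta|\le\dmax$ and, conditional on the
history, $\E\zeta\le-\gamma/\dmax$.

Set $\theta=\gamma/(2\dmax^3)$. As $e^y\le1+y+y^2$ for $|y|\le1$, conditional on
the history we have
\[
 \E e^{\theta\zeta}\le1-\theta\gamma/\dmax+\theta^2\dmax^2=1-\delta\le e^{-\delta}.
\]
Thus $\exp(\theta A_j+\delta j)$, stopped at the bounded time $J$, is a
supermartingale, and
\[
 \E e^{\delta J}\le e^{\theta\dmax}\le1+\gamma .
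\]
Applying Markov's inequality to $e^{\delta J}-1$ gives
$\Pr(J\ge k)\le\gamma/(e^{\delta k}-1)$. The expected number of vertices in
components with at least $k$ edges is therefore at most
$\gamma n/(e^{\delta k}-1)$. If $L_1>k$ then there are more than $k$ such
vertices, so a second application of Markov's inequality completes the proof.
\end{proof}

\end{document}
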